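\documentclass[prd,nofootinbib,eqsecnum,tightenlines,11pt]{revtex4}
\usepackage{amsmath,amssymb}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\N}{\mathcal N}
\newcommand{\D}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\Rn}{{}^{(n)}\!R}
\newcommand{\dd}{\mathrm d}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{A geometric frame for quadratic DHOST theories with several scalar fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Single-field quadratic degenerate higher-order scalar-tensor (DHOST) theories of class Ia reduce, in a suitable disformal frame, to a geometric Lagrangian with one free function. We extend this result to $\N$ scalar fields in $D\geq\N+2$ dimensions, where the degeneracy conditions were known but had not been solved. We solve them on an open branch of theories that contains General Relativity, working locally and with an invertible kinetic matrix $\nabla\phi^I\cdot\nabla\phi^J$. Every solution is mapped by an invertible disformal transformation to a theory with second-order field equations. In that frame, the quadratic part of the Lagrangian is given in closed form by the geometry of the level sets of the scalars and a single potential. The potential obeys a linear fourth-order equation, which is empty for one field and biharmonic for two.
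\end{abstract}

\maketitle

\section{Introduction}

A scalar-tensor Lagrangian can contain second derivatives of the scalar without propagating an Ostrogradsky ghost. This happens in Horndeski's theories \cite{Horndeski}, whose field equations are of second order, and more generally in DHOST theories, whose kinetic matrix is degenerate \cite{LN}. For one scalar, the quadratic and cubic DHOST theories have been classified \cite{LN,CKT,BLN,cubic}. Langlois, Noui and Roussille \cite{LNR} then found a disformal frame in which the main quadratic class, called Ia, takes the form
\be
\label{LNR}
S=\int \dd^4x\sqrt{-g}\,\Big(\tfrac12M_{\rm P}^2\,{}^{(4)}\!R+\lambda_1(\phi,X)\,{}^{(3)}\!R\Big),
\ee
where ${}^{(3)}\!R$ is the curvature of the constant-$\phi$ hypersurfaces and $X=\nabla_\mu\phi\nabla^\mu\phi$. Recent geometric constructions go to higher derivative order, still with one scalar \cite{MK,GPN}.

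With several scalars, degeneracy of the kinetic matrix is not enough, and secondary conditions are needed \cite{Motohashi,KR,CKR}. Bouzari Nezhad \cite{BN} has derived the conditions for quadratic multi-field theories coupled to gravity, leaving their classification open. Covariant solutions are provided by theories with second-order equations \cite{PS,KTY,OTKY,Horndeski2,Katayama} and by their images under the disformal transformations \cite{WNS,FGMKR,GT}
\be
\label{disformal}
\hat g_{\mu\nu}=\Omega^2(\phi,X)\,g_{\mu\nu}+B_{IJ}(\phi,X)\,\phi^I_\mu\phi^J_\nu ,\qquad
\phi^I_\mu\equiv\nabla_\mu\phi^I,\quad X^{IJ}\equiv\phi^I_\mu\phi^{J\mu}.
\ee
To our knowledge, it has not been determined whether there are others.

Here we solve the multi-field conditions on the branch that generalises class Ia, which we call regular. We show that every regular theory is disformally related to a theory with second-order equations, and we give that theory explicitly. Its quadratic part begins as
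\be
b\,\Rn+2\frac{\partial b}{\partial\gamma_{IJ}}\big(E_IE_J-E_{Iab}E_J^{ab}\big)+\dots,\qquad \gamma\equiv X^{-1},
\ee
where $\Rn$ and $E_{Iab}$ are the intrinsic and extrinsic curvatures of the level sets of the scalars. All remaining coefficients are derivatives of the one function $b(\phi,\gamma)$. For one field $b$ is arbitrary and we recover (\ref{LNR}). For two fields it must satisfy $[\det(\partial/\partial\gamma)]^2b=0$.

Two ideas are borrowed. Crisostomi, Klein and Roest \cite{CKR} used the Frobenius theorem to straighten the null vectors of degenerate theories without gauge symmetry. In their setting the resulting redefinition need not be covariant. We prove that on the regular branch it can be chosen of the form (\ref{disformal}). We also use the fact, familiar from DBI galileons \cite{dRT,KTY}, that the Einstein-Hilbert action of $g_{\mu\nu}+\sigma_{IJ}\phi^I_\mu\phi^J_\nu$ with constant $\sigma$ is a healthy theory for $g_{\mu\nu}$.

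Section \ref{sec:deg} introduces the theories and the degeneracy conditions. Section \ref{sec:geo} states the result and constructs the frame. Section \ref{sec:class} solves the conditions in that frame and discusses one and two fields. Three appendices contain supporting calculations.

\section{Higher-order multi-scalar-tensor theories and degeneracy}
\label{sec:deg}

We consider $\N$ scalars in $D$ dimensions, with $n\equiv D-\N\geq2$ and Lagrangian
\be
\label{cov}
P^{\mu\nu\rho\sigma}R_{\mu\nu\rho\sigma}+C_{IJ}^{\mu\nu\rho\sigma}\phi^I_{\mu\nu}\phi^J_{\rho\sigma}+C_I^{\mu\nu}\phi^I_{\mu\nu}+P_0 ,\qquad \phi^I_{\mu\nu}\equiv\nabla_\mu\nabla_\nu\phi^I .
\ee
The tensors are built from $g_{\mu\nu}$ and $\phi^I_\mu$, without the Levi-Civita tensor, and have arbitrary smooth coefficients depending on $\phi$ and $X$. This includes the action of \cite{BN}.

We assume that $X^{IJ}$ is invertible, with inverse $\gamma_{IJ}$. The level sets of the scalars are then $n$-dimensional leaves. In coordinates $(\phi^I,y^a)$,
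\be
\dd s^2=\gamma_{IJ}\,\dd\phi^I\dd\phi^J+h_{ab}(\dd y^a+A^a_I\dd\phi^I)(\dd y^b+A^b_J\dd\phi^J).
\ee
We raise leaf indices with $h$, write $\partial_I=\partial/\partial\phi^I$, and define
\be
\D_I=\partial_I-\pounds_{A_I},\quad E_{Iab}=\tfrac12\D_Ih_{ab},\quad E_I=h^{ab}E_{Iab},\quad
F^a_{IJ}=\partial_IA^a_J-\partial_JA^a_I-[A_I,A_J]^a .
\ee
Up to boundary terms (Appendix \ref{app:geo}), the action is $\int\dd^\N\!\phi\,\dd^ny\sqrt{|h|}\,L$ with
\begin{align}
L={}&b\,\Rn+\cA^{IJ}(E_IE_J-E_{Iab}E_J^{ab})+\cK^{IJ}E_IE_J+\cF^{IJKL}F^a_{IJ}F_{KLa}+\cG(\partial_a\gamma,\partial^a\gamma)\nonumber\\
&+2\,\cC^{IJ}(\D_J\gamma)E_I+\cM^{IJ}(\D_I\gamma,\D_J\gamma)+\nu^I(\D_I\gamma)+U .\label{gen}
\end{align}
All coefficients depend on $(\phi,\gamma)$. Here $\cC^{IJ}$ and $\nu^I$ are linear forms on symmetric matrices, while $\cG$ and $\cM^{IJ}$ are bilinear forms, with $\cG$ symmetric and $\cM^{IJ}(z,z')=\cM^{JI}(z',z)$. A disformal transformation is simply the change of variables $h\to\Omega^2h$, $\gamma\to\hat\gamma(\phi,\gamma)$ at fixed $A$.

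After an integration by parts, the Lagrangian density $\mathcal L$ is of first order in the fields $\Phi=(h,A,\gamma)$. Take an arbitrary spacelike slicing $t(\phi,y)={\rm const}$, and write
\be
k=\dd t=p_I\,\dd\phi^I+q_a(\dd y^a+A^a_I\dd\phi^I),\qquad s\equiv q_aq^a .
\ee
The momenta are $\Pi=k_\mu\,\partial\mathcal L/\partial(\partial_\mu\Phi)$. If $M^{\mu\nu}(\partial_\mu\Phi,\partial_\nu\Phi)$ is the two-derivative part of $\mathcal L$, the kinetic matrix is $Q_k=k_\mu k_\nu M^{\mu\nu}$. Reparametrisations of the leaves give it $n$ null vectors, the \emph{leaf vectors}
\be
\label{leaf}
\delta h_{ab}=q_a\zeta_b+q_b\zeta_a,\qquad \delta A^a_I=p_I\zeta^a,\qquad\delta\gamma=0 .
\ee
We call the theory DHOST if, for generic timelike $k$:
\begin{itemize}
\item[(P)] $Q_k$ has $\N$ further null vectors;
\item[(S)] the $D$ associated primary constraints Poisson-commute on the surface that they define.
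\end{itemize}
These are the usual primary and secondary conditions \cite{Motohashi,KR,CKR,BN}. In the ADM treatment, the variables with velocities are the metric of the slice and the normal derivatives $\phi_*^I$ of the scalars. The momenta of the $\phi^I$ do not enter the primary constraints, so the $\phi^I$ can be treated as given functions. The $\phi_*^I$ are then $\N$ independent functions of the lapse and shift. The other $n$ combinations of lapse and shift carry no velocity and account for (\ref{leaf}). Both conditions are unaffected by boundary terms and by invertible disformal transformations.

We shall need the bracket explicitly. For null vectors $v,w$ and test functions $f,f'$, the bracket of the two smeared constraints is, up to sign, $\int(f'w\cdot\delta_{fv}\Pi-fv\cdot\delta_{f'w}\Pi)$. Write
\be
w\cdot\delta_{fv}\Pi=f\,Y(v,w)+2c^\mu(v,w)\,\partial_\mu f,\qquad c^\nu(v,w)=k_\mu M^{\mu\nu}(w,v).
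\ee
We have $k_\mu c^\mu=0$, and differentiating $Q_kv=0$ with respect to $k$ shows that $c^\mu$ is antisymmetric in $v,w$. An integration by parts along the slice therefore turns (S) into
\be
\label{S}
\cS(v,w)\equiv Y(v,w)-Y(w,v)-2\,\partial_\mu c^\mu(v,w)=0 .
\ee
This expression is affine in the first derivatives of $\Phi$, which are arbitrary at a point. Its velocity-dependent part is $-2Q_k([v,w],\dot\Phi)$, where $v,w$ are viewed as vector fields on field space. Hence (S) implies that \emph{$\ker Q_k$ is closed under Lie brackets}.

\section{Geometric formulation}
\label{sec:geo}

\subsection{Geometric Lagrangian}

Define the symmetric operator $\partial^{IJ}$ by requiring that $\partial_z=z_{IJ}\partial^{IJ}$ be the derivative along a symmetric matrix $z$ in $\gamma$-space. We denote its minors acting on $b$ by
\be
b^{I_1\dots I_r|J_1\dots J_r}\equiv\det\big(\partial^{I_iJ_j}\big)\,b .
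\ee
For covectors $\alpha_I,\beta_I$ we write $(\alpha\circ\beta)_{IJ}=\alpha_I\beta_J+\beta_I\alpha_J$, $(\alpha\wedge\beta)_{IJ}=\alpha_I\beta_J-\beta_I\alpha_J$ and $\Delta_{\alpha\beta}b=\alpha_I\beta_J\alpha_K\beta_L\,b^{IJ|KL}$. To any function $b(\phi,\gamma)$ we associate
\begin{align}
L_b={}&b\,\Rn+2b^{I|J}(E_IE_J-E_{Iab}E_J^{ab})-\tfrac14b^{IJ|KL}F^a_{IJ}F_{KLa}\nonumber\\
&+b^{IK|JL}\big(2E_I\D_J\gamma_{KL}+\tfrac12\partial_a\gamma_{IJ}\partial^a\gamma_{KL}\big)
+\big(\tfrac13b^{IKM|JLN}+\partial^{LN}b^{IJ|KM}\big)\D_I\gamma_{KL}\D_J\gamma_{MN}\nonumber\\
&+4\,b_{,I}^{\,I|J}E_J+2\,b_{,I}^{\,IK|JL}\D_J\gamma_{KL},\label{Lb}
\end{align}
where a comma denotes the $\phi$-derivative at fixed $\gamma$. For $b=c(\phi)\sqrt{|\det\gamma|}$, this is the Lagrangian $c(\phi)\sqrt{-g}\,R$ (Appendix \ref{app:geo}).

Our result uses a notion of regularity defined in the next subsection. It holds for General Relativity and for all theories sufficiently close to it.

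\medskip
\noindent{\bf Theorem.} {\it Let $1\leq\N\leq D-2$. Locally in $(\phi,\gamma)$, every regular DHOST theory (\ref{cov}) is mapped by an invertible disformal transformation to
\be
\label{main}
S=\int\dd^\N\!\phi\,\dd^ny\sqrt{|h|}\,\big(L_b+\nu^{IJK}\D_I\gamma_{JK}+U\big),
\ee
where $U$ is arbitrary, $\nu^{IJK}$ is totally symmetric, and for all constant covectors
\be
\label{pde}
\Delta_{\alpha\beta}^2\,b=0,\qquad \partial_{p\circ\xi}\,\nu(p,p,\eta)=\partial_{p\circ\eta}\,\nu(p,p,\xi).
\ee
Conversely, every action of this form is DHOST, and its covariant field equations are of second order.}

\subsection{Null vectors of the kinetic matrix}

For $s\neq0$, $Q_k$ splits into tensor, vector and scalar blocks under the rotations of the leaf that fix $q$. With the leaf vectors we remove the vector part of $\delta h$ and make its scalar part pure trace. Omitting $\sqrt{|h|}$, the tensor and vector blocks are
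\be
\label{TV}
-\tfrac14\big(\cA(p,p)+bs\big)\delta h_{ab}\delta h^{ab},\qquad
-\tfrac12s\,\cA(\delta A^a,\delta A_a)+\cF(p\wedge\delta A^a,p\wedge\delta A_a).
\ee
In the scalar block, set $\delta h_{ab}=2\psi h_{ab}$, $\delta A^a_I=q^ae_I/s$, $\delta\gamma=z$ and $Z=(\psi,z)$. With $m=n-1$, the block is
\be
\label{Q}
\frac{\cF(p\wedge e,p\wedge e)}{s}+\cK(n\psi p-e,n\psi p-e)-2\,C_p(Z)\cdot e+M_p(Z,Z)+s\,G(Z,Z),
\ee
where
\begin{align}
G(Z,Z)&=m(m-1)b\,\psi^2+2m\,\psi\,\partial_zb+\cG(z,z),\nonumber\\
C_p(Z)\cdot e&=m\,\psi\,\cA(p,e)+\cC^{IJ}(z)e_Ip_J,\\
M_p(Z,Z)&=nm\,\cA(p,p)\psi^2+2n\,\psi\,\cC^{IJ}(z)p_Ip_J+\cM^{IJ}(z,z)p_Ip_J .\nonumber
\end{align}
Let $\partial_\psi$ denote $Z=(1,0)$. These formulas give the identity
\be
\label{id}
M_p(\partial_\psi,Z)=n\,C_p(Z)\cdot p .
\ee

We call the theory \emph{regular} if the following three conditions hold.
\begin{itemize}
\item[(R1)] $\cA$ and $G$ are invertible. We can then define $u(p,\xi)=u^{IJ}p_I\xi_J$ by $G(u(p,\xi),Z)=C_p(Z)\cdot\xi$.
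\item[(R2)] The vectors $\partial_\psi$ and $u^{(IJ)}$, $I\leq J$, are linearly independent.
\item[(R3)] For $p$ in some open set, $G$ is definite on $W_p=\{Z:\ C_p(Z)=0,\ G(\partial_\psi,Z)=0\}$.
\end{itemize}
Condition (R1) says that the vector and scalar parts of the metric kinetic term are invertible when $k$ is tangent to the leaves. Appendix \ref{app:reg} checks the three conditions for General Relativity. It also shows that they simplify for DHOST theories. For one field, (R1) suffices. For two fields in four dimensions, where $\cF$ has a single component, regularity follows from
\be
\label{reg2}
\det\cA\neq0,\qquad\cF\neq0,\qquad\det G\neq0 .
\ee

We now impose (P) on a regular theory. The blocks (\ref{TV}) are invertible for generic $k$, and so is the $Z$-block of (\ref{Q}). Thus (P) holds exactly when the $\N\times\N$ Schur complement in $e$ vanishes. This is a rational identity in $(p,s)$, so it extends beyond timelike $k$. The limit $s\to\infty$ gives $\cK=0$. With $T=G^{-1}M_p$ and $u_\xi=u(p,\xi)$, what remains is
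\be
\cF(p\wedge\xi,p\wedge\eta)=s\,G\big(u_\xi,(s+T)^{-1}u_\eta\big).
\ee
Expanding in $1/s$, we find
\be
\label{gram}
G(u_\xi,u_\eta)=\cF(p\wedge\xi,p\wedge\eta),\qquad G(Tu_\xi,u_\eta)=0,\qquad G(Tu_\xi,Tu_\eta)=0 .
\ee
The second equation says that $C_p(Tu_\xi)=0$. The first, together with (\ref{id}), gives
\be
G(\partial_\psi,Tu_\xi)=n\,G(u_p,u_\xi)=n\,\cF(p\wedge p,p\wedge\xi)=0 .
\ee
So $Tu_\xi$ lies in $W_p$, and it is null by the third equation. By (R3) it vanishes for an open set of $p$. Being polynomial in $p$, it vanishes identically:
\be
\label{Mu}
M_p(u_\xi,\cdot)=0 .
\ee
Consequently $e=s\xi$, $Z=u_\xi$ is a null vector of (\ref{Q}). For generic $k$, the kernel of $Q_k$ is spanned by the leaf vectors and by
\be
\label{v}
v_\xi:\qquad\delta A^a_I=q^a\xi_I,\qquad(\psi,z)=u(p,\xi).
\ee

\subsection{Disformal transformations}

We next use the closure of the kernel under brackets. Take $t$ linear in the coordinates and $\xi,\eta$ constant. Regard the $u^{IJ}$ as vector fields on $(\psi,\gamma)$-space, where $\psi$ rescales $h$ by $e^{2\psi}$ and the $\phi^I$ are parameters. Their components do not depend on $\psi$. Let $\psi_\xi$ be the $\psi$-component of $u_\xi$.

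Since $p_I=k_I-A^a_Iq_a$, the vector $v_\xi$ changes $p$ by $-s\xi$. It also changes $q^a$ by $-2\psi_\xi q^a$. The $A$-component of $[v_\xi,v_\eta]$ is therefore $q^a\chi$, with $\chi=2\psi_\eta\xi-2\psi_\xi\eta$. The $h$-component is pure trace, which excludes any leaf vector because $n\geq2$. Hence $[v_\xi,v_\eta]=v_\chi$, whose $(\psi,\gamma)$-component reads
\be
[u_\xi,u_\eta]-s\big(u(\xi,\eta)-u(\eta,\xi)\big)=2\psi_\eta u_\xi-2\psi_\xi u_\eta .
\ee
The term in $s$ shows that $u^{IJ}$ is symmetric. The remaining terms say that $\tilde u^{IJ}=e^{2\psi}u^{IJ}$ obeys $[\tilde u(p,\xi),\tilde u(p,\eta)]=0$. Thus $[\tilde u^{IJ},\tilde u^{KL}]$ is symmetric in $I,J$ and antisymmetric in $I,K$. A tensor with these symmetries vanishes, so all the $\tilde u^{IJ}$ commute.

By (R2), they span the kernel of a one-form $\dd\psi+\omega$, where $\omega$ is a one-form on $\gamma$-space. Integrability requires $\dd\omega=0$, so locally $\omega=\dd\ln\Omega$. The function $\hat\psi=\psi+\ln\Omega$ is annihilated by every $\tilde u^{IJ}$. Therefore the fields $e^{-2\hat\psi}\tilde u^{IJ}=\Omega^{-2}u^{IJ}$ also commute, and they project to a commuting frame on $\gamma$-space. There are then local coordinates $\hat\gamma_{IJ}(\phi,\gamma)$ in which $\Omega^{-2}u(p,\xi)$ projects to $\partial_{p\circ\xi}$. We choose the integration constants so that $\hat\gamma$ has the signature of $\gamma$.

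The map $(h,\gamma)\mapsto(\Omega^2h,\hat\gamma)$ is an invertible transformation (\ref{disformal}), with $B=\hat\gamma-\Omega^2\gamma$. In the new variables, dropping the hats, $\Omega^{-2}v_\xi$ becomes
\be
\label{std}
\delta h_{ab}=0,\qquad\delta A^a_I=q^a\xi_I,\qquad\delta\gamma=p\circ\xi .
\ee
Together with the leaf vectors, these are all the variations $\delta g_{\mu\nu}=k_\mu\xi_\nu+k_\nu\xi_\mu$, that is, the variations of the lapse and shift. We call them the \emph{standard} null vectors, and we call this frame the geometric frame.

The construction fixes $\Omega$ up to a factor depending on $\phi$, and then $\hat\gamma$ up to an additive function of $\phi$. The frame is thus unique up to transformations (\ref{disformal}) that are independent of $X$.

\section{DHOST theories in the geometric frame}
\label{sec:class}

Once the null vectors are fixed to be standard, (P) and (S) are linear conditions on the Lagrangian. They involve $\gamma$ only through the coefficients in (\ref{gen}). Regularity is not needed to solve them.

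\subsection{The geometric Lagrangians are degenerate}
\label{sec:suff}

Take first
\be
\label{seed}
b=c(\phi)\sqrt{|\det(\gamma+\sigma)|},
\ee
with $\sigma_{IJ}$ small and constant. Then $L_b$ is $c(\phi)$ times the Einstein-Hilbert Lagrangian of $g_{\mu\nu}+\sigma_{IJ}\phi^I_\mu\phi^J_\nu$. Its ADM form has no velocity of the lapse or shift. It therefore satisfies (P) and (S) with the standard null vectors, which do not depend on $\sigma$.

For general $b$, the two conditions at a point are linear in the $\gamma$-derivatives of $b$ up to order four, and in those of $b_{,I}$ up to order three. Appendix \ref{app:jets} shows that any values of these derivatives with $\Delta^2_{\alpha\beta}b=0$ are matched by a linear combination of functions (\ref{seed}). Fourth derivatives do not enter (P). They enter $\cS$ only through the derivative of $\cM$, where they multiply $\D_I\gamma$. We conclude that:
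\begin{itemize}
\item[(i)] for every $b$, $L_b$ has the standard null vectors, and $\cS=0$ wherever $\D_I\gamma=0$;
\item[(ii)] $\cS$ depends on $b$ only through the quantities $\Delta^2_{\alpha\beta}b$, and vanishes when they do.
\end{itemize}

The term $\nu^I(\D_I\gamma)$ contributes $\sqrt{|h|}\,p_I\nu^I$ to the momentum of $\gamma$. It does not affect brackets with the leaf vectors, which preserve $\gamma$ and $\sqrt{|h|}\,p_I$. On the vectors (\ref{std}) it gives
\be
\label{Snu}
\frac{\cS}{\sqrt{|h|}}=p_I\,\partial_{p\circ\xi}\nu^I(p\circ\eta)-s\,\xi_I\nu^I(p\circ\eta)-(\xi\leftrightarrow\eta).
\ee
This vanishes for all $p$ and $s$ exactly when $\nu^{IJK}$ is totally symmetric and obeys (\ref{pde}). So (\ref{main}) is DHOST.

It remains to find the order of its equations. The standard null vectors leave the metric of the slice unchanged. The ADM Lagrangian is therefore $a_I\dot\phi_*^I+\mathcal L_0$, where $a_I$ contains no velocity and $\mathcal L_0$ does not contain $\dot\phi^I_*$. By (S), its variation with respect to $\phi_*^I$ does not contain $\dot\phi^J_*$ either. After expressing $\phi_*^I$ through $\dot\phi^I$, all field equations thus contain at most two time derivatives of any field. This holds for an open set of $k$ at each point, so the symbols of order three and higher vanish identically. The covariant equations are of second order.

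\subsection{There are no other solutions}

Let $L$ satisfy (P) and (S) with the standard null vectors, and let $b$ be its coefficient of $\Rn$. Put $L'=L-L_b$ in the form (\ref{gen}), and let $\cA,\cK,\dots$ now denote the coefficients of $L'$. By (i), $L'$ has the standard null vectors, and its $\cS$ vanishes wherever $\D_I\gamma=0$.

Write $\cM(\alpha,\beta;z,z')=\alpha_I\beta_J\cM^{IJ}(z,z')$. We require $e=s\xi$, $Z=(0,p\circ\xi)$ to be a null vector of (\ref{Q}), with no $\Rn$ term. Separating powers of $s$ gives $\cK=\cA=0$ and
\be
\label{Pstd}
\cC^{IJ}(z)\xi_Ip_J=\cG(p\circ\xi,z),\quad
\cG(p\circ\xi,p\circ\eta)=\cF(p\wedge\xi,p\wedge\eta),\quad
\cM(p,p;p\circ\xi,z)=0 .
\ee
We evaluate (\ref{S}) on $v_\xi,v_\eta$ for three test configurations with $\D_I\gamma=0$ at the origin. We take $t$ linear in the coordinates and $|\det h|=1$ at the origin. Fields that are not specified are constant, with $A=0$. Each time we keep the part of $\cS$ linear in the first derivatives of the fields, which must vanish by itself.

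\medskip
\emph{Shear removes $\cF$, $\cG$ and $\cC$.} Write $\cF(\alpha\wedge\beta,\xi\wedge\eta)=\rho(\alpha,\beta;\xi,\eta)+\vartheta(\alpha,\beta,\xi,\eta)$, where $\rho$ has the symmetries of a Riemann tensor and $\vartheta$ is totally antisymmetric. The middle equation of (\ref{Pstd}) determines
\be
\label{Grho}
\cG(\alpha\circ\beta,\xi\circ\eta)=-\rho(\alpha,\xi;\beta,\eta)-\rho(\alpha,\eta;\beta,\xi).
\ee
Let $\partial_Ih_{ab}=2E_{Iab}$ be traceless, and set $\varepsilon_I=E_I^{ab}q_aq_b$. This covector is arbitrary, and $\partial_Is=-2\varepsilon_I$. Along $v_\xi$ we have $q_a\delta F^a=-2\,\varepsilon\wedge\xi$, so
\be
Y(v_\xi,v_\eta)=-4\,\cF(\varepsilon\wedge\xi,p\wedge\eta).
\ee
Up to a constant contribution from $\cM$, and using (\ref{Pstd}) and (\ref{Grho}),
\be
c^I\lambda_I=s\big[\cF(\lambda\wedge\xi,p\wedge\eta)-\cG(\lambda\circ\eta,p\circ\xi)\big]
=s\big[\vartheta(\lambda,\xi,p,\eta)-\rho(\lambda,p;\xi,\eta)\big].
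\ee
The components $c^a$ do not depend on $y$. The cyclic identity for $\rho$ then gives
\be
\cS=-8\,\rho(\varepsilon,p;\xi,\eta)+4\,\vartheta(\varepsilon,p,\xi,\eta).
\ee
The two terms have different symmetry types, so both vanish. Hence $\cF=\cG=\cC=0$, and $\cM$ is the only quadratic coefficient left.

\medskip
\emph{A gradient along the leaves removes the antisymmetric part of $\cM$.} Let $\cM_\pm$ be the parts of $\cM^{IJ}$ symmetric and antisymmetric in $I,J$. Polarising the last equation of (\ref{Pstd}) gives
\be
\label{pol}
2\cM_+(\lambda,p;p\circ\xi,z)=-\cM_+(p,p;\lambda\circ\xi,z).
\ee
Let $\gamma$ depend linearly on $y$, and set $\bar z=q^a\partial_a\gamma$. Along $v_\xi$ we have $\delta(\D_I\gamma)=-\xi_I\bar z$. Since $\partial_\mu c^\mu=0$,
\be
\cS=-2\cM(\xi,p;\bar z,p\circ\eta)+2\cM(\eta,p;\bar z,p\circ\xi).
\ee
By (\ref{pol}), $\cM_+$ drops out. So $\cM_-(\xi,p;\bar z,p\circ\eta)$ is symmetric in $\xi,\eta$, and it therefore vanishes for $\eta=p$. Polarising this last statement gives
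\be
\cM_-(\xi,\eta;\bar z,p\circ p)+2\cM_-(\xi,p;\bar z,p\circ\eta)=0 .
\ee
The first term is antisymmetric in $\xi,\eta$ and the second is symmetric. Hence $\cM_-=0$.

\medskip
\emph{Twist removes the symmetric part of $\cM$.} Take $A^a_I=\frac12\phi^JF^a_{JI}$ with $q_aF^a=\alpha\wedge\beta$, so that $\partial_Ip=-\frac12(\alpha_I\beta-\beta_I\alpha)$. Equations (\ref{pol}) and (\ref{Pstd}) give $c^\mu=0$, while
\be
Y(v_\xi,v_\eta)=2\cM_+^{IJ}(\partial_Ip\circ\xi,\,p\circ\eta)\,p_J .
\ee
Using (\ref{pol}) again,
\be
\cS=\cM_+(p,p;\beta\circ\xi,\alpha\circ\eta)-\cM_+(p,p;\alpha\circ\xi,\beta\circ\eta).
\ee
So $\cM_+(p,p;\cdot,\cdot)$ is totally symmetric in its four indices. It is determined by the polynomial $\mathcal P(p,x)=\cM_+(p,p;x\circ x,x\circ x)$, and (\ref{Pstd}) says that $p\cdot\partial_x\mathcal P=0$. The operators $p\cdot\partial_x$ and $x\cdot\partial_p$ generate $sl_2$, under which $\mathcal P$ has weight $2-4<0$. In a finite-dimensional representation the raising operator is injective on negative weights. Hence $\cM_+=0$.

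\medskip
\emph{The equation for $b$.} We have shown that $L'=\nu^I(\D_I\gamma)+U$. Its contribution (\ref{Snu}) contains no derivative of the fields, so the part of $\cS$ linear in $\D_I\gamma$ must vanish for $L_b$ alone. By (ii), we may compute it keeping only the fourth derivatives of $b$.

Let $\D_I\gamma=\lambda_I\bar z$, and take all covectors in the plane of two basis covectors $\theta_1,\theta_2$. Set $\Delta=\Delta_{\theta_1\theta_2}$. The $3\times3$ minor in (\ref{Lb}) drops out, leaving
\be
\cM(\lambda,p;z,z')=(\lambda\wedge p)_{12}\,\mathcal B(z,z'),\qquad
\mathcal B(z,z')=(z_{1L}z'_{2N}-z_{2L}z'_{1N})\,\partial^{LN}\Delta b .
\ee
The three terms of (\ref{S}) combine into the exterior derivative of the two-form $\mathcal B$:
\be
\cS=-2(\lambda\wedge p)_{12}\,\dd\mathcal B(p\circ\xi,p\circ\eta,\bar z).
\ee
For $p=\xi=\theta_1$, $\eta=\lambda=\theta_2$ and $\bar z=\theta_2\otimes\theta_2$, this equals $8\Delta^2b$. The basis is arbitrary, so $\Delta^2_{\alpha\beta}b=0$ for all $\alpha,\beta$. By (ii), $L_b$ then satisfies (S) by itself, and (\ref{Snu}) gives the conditions on $\nu$. This completes the proof of the theorem.

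\subsection{One and two scalar fields}

For $\N=1$, the conditions (\ref{pde}) are empty and all minors of size two or more vanish. The quadratic part of (\ref{Lb}) is $b\,\Rn+2b_\gamma(E^2-E_{ab}E^{ab})$. Where $b_{\gamma\gamma}\neq0$ and $\gamma b_\gamma>0$, we can introduce a new variable $\gamma'$ through $2b_\gamma=\frac12M_{\rm P}^2\sqrt{|\gamma'|}/\gamma'$. This gives (\ref{LNR}), with $\lambda_1=b/\sqrt{|\gamma'|}-\frac12M_{\rm P}^2$.

For $\N=2$, there is a single operator $\Delta=\partial^{11}\partial^{22}-(\partial^{12})^2$. With $\epsilon^{12}=1$, the quadratic part of every regular theory is, in the geometric frame,
\begin{align}
&b\,\Rn+2\,\partial^{IJ}b\,(E_IE_J-E_{Iab}E_J^{ab})
+\epsilon^{IJ}\epsilon^{KM}\,\partial^{LN}\Delta b\;\D_I\gamma_{KL}\D_J\gamma_{MN}\nonumber\\
&\qquad+\Delta b\,\Big[\epsilon^{IK}\epsilon^{JL}\big(2E_I\D_J\gamma_{KL}+\tfrac12\partial_a\gamma_{IJ}\partial^a\gamma_{KL}\big)-F^a_{12}F_{12a}\Big],
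\qquad\Delta^2b=0 .
\end{align}
Here $\Delta$ is a wave operator in three dimensions. At each value of $\phi$, the potential is therefore fixed by four functions of two variables. Explicit solutions for any $\N$ include (\ref{seed}) and sums of terms $\ell(\gamma)f(\gamma_{IJ}a^Ia^J)$, where $\ell$ is affine, $f$ is arbitrary and $a^I$ is independent of $\gamma$.

Finally, the literal form (\ref{LNR}) is special to one field. Suppose that $\N\geq2$ and that adding $\mu(\phi,\gamma)\,\Rn$ to the Einstein-Hilbert $L$ gives a regular DHOST theory. The objects $\cA$, $\cG$, $C_p$ and $M_p$ are unchanged. For non-null $p$, the kernel of $M_p$ consists of the vectors $(0,p\circ\xi')$ (Appendix \ref{app:reg}), so (\ref{Mu}) gives $u(p,\xi)=(0,p\circ\xi')$ for some $\xi'$. Pairing with $(0,z)$ yields $\cG(p\circ\xi',z)=\cG(p\circ\xi,z)$. For $\N\geq2$ the form $\cG$ is invertible, so $\xi'=\xi$. Pairing with $\partial_\psi$ then gives $\partial_{p\circ\xi}\mu=0$. Thus $\mu$ cannot depend on $X$, and the other terms of (\ref{Lb}) are indispensable.

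\section{Conclusion}

We have extended the geometric description of class Ia to any number $\N\leq D-2$ of scalars. On the regular branch, the multi-field degeneracy conditions admit only disformal images of theories with second-order equations. The whole branch is parametrised by the disformal functions, the lower-order terms $\nu$ and $U$, and one potential $b$ obeying a linear equation. In four dimensions this settles the two-field problem under the three inequalities (\ref{reg2}).

The result has three limits. First, it is local and assumes $\det X^{IJ}\neq0$. For $\N\geq2$ this is true of generic configurations but not of exactly homogeneous ones, and we have not studied whether the frame extends there. Second, the cases $\N\geq D-1$ are not covered. Third, we have not classified the non-regular theories, which include the analogues of classes Ib, II and III. Such theories exist: if $b=b(\phi)$ and $\cG=\cC=\cM=\nu=0$ in (\ref{gen}), then $\gamma$ is an auxiliary field and $G$ is singular.

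\appendix

\section{Geometry of the leaves}
\label{app:geo}

In the frame $(\partial_a,\D_I)$, the Koszul formula gives
\begin{gather}
\gamma_{IL}\phi^L_{ab}=E_{Iab},\qquad
\gamma_{IL}\phi^L_{aJ}=\tfrac12(F_{IJa}-\partial_a\gamma_{IJ}),\nonumber\\
\gamma_{IL}\phi^L_{JK}=\tfrac12(\D_I\gamma_{JK}-\D_J\gamma_{IK}-\D_K\gamma_{IJ}).
\end{gather}
So $\phi^I_{\mu\nu}$ is linearly equivalent to $(E,F,\partial_a\gamma,\D_I\gamma)$. The tensors in (\ref{cov}) are invariant under orthogonal transformations of the leaf. By the Gauss, Codazzi and Ricci equations, the curvature term is a combination of $\Rn$, $\D_IE_J$, $\nabla_aF^a_{IJ}$, $\nabla_a\nabla^a\gamma$, $\D_I\D_J\gamma$ and quadratic terms, where $\nabla_a$ is the connection of $h$.

Integration by parts leaves the terms of (\ref{gen}) and two more. The first is linear in $E_I$, and is removed using $\D_I\sqrt{|h|}=\sqrt{|h|}E_I$. The second is $\mathcal H^{IJ}(\partial_a\gamma)F^a_{IJ}$ with $\mathcal H^{IJ}$ antisymmetric. It is removed by adding a multiple of the divergence $\D_I[\sqrt{|h|}\,\mathcal H^{IJ}(\D_J\gamma)]$, since $[\D_I,\D_J]\gamma=-F^a_{IJ}\partial_a\gamma$.

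Let $\gamma^{I_1\dots|J_1\dots}$ denote the minors of $\gamma^{-1}$. The Kaluza-Klein decomposition without isometries (see e.g.\ \cite{Yoon}) reads $\sqrt{-g}R=\sqrt{|h\det\gamma|}\,\bar L+\partial_\mu j^\mu$, where
\begin{align}
\bar L={}&\Rn+\gamma^{IJ}(E_IE_J-E_{Iab}E_J^{ab})-\tfrac18\gamma^{IJ|KL}F^a_{IJ}F_{KLa}\nonumber\\
&+\gamma^{IK|JL}\big(E_I\D_J\gamma_{KL}+\tfrac14\partial_a\gamma_{IJ}\partial^a\gamma_{KL}\big)
+\tfrac14\big(\gamma^{IKM|JLN}-\gamma^{IJ|KM}\gamma^{LN}\big)\D_I\gamma_{KL}\D_J\gamma_{MN},\label{EH}\\
j^I={}&-\sqrt{|h\det\gamma|}\,\big(2\gamma^{IJ}E_J+\gamma^{IK|JL}\D_J\gamma_{KL}\big).
\end{align}
To check this, note that the last term of (\ref{EH}), written with $D$-dimensional indices and ordinary derivatives, is Einstein's $\Gamma\Gamma$ Lagrangian. Inserting a block-diagonal metric and integrating by parts along the leaves gives the case $A=0$. Covariance on the leaves then fixes every term without $F$. The $F^2$ term is the usual Kaluza-Klein one, and $GL(\N)$ invariance allows no term $F\,\partial\gamma$.

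For $b=\sqrt{|\det\gamma|}$, differentiation gives
\be
b^{I|J}=\tfrac12b\,\gamma^{IJ},\qquad b^{IJ|KL}=\tfrac12b\,\gamma^{IJ|KL},\qquad b^{IKM|JLN}=\tfrac34b\,\gamma^{IKM|JLN}.
\ee
When contracted with $\D_I\gamma_{KL}\D_J\gamma_{MN}$, the tensor $\partial^{LN}b^{IJ|KM}$ equals $-\frac14b\,\gamma^{IJ|KM}\gamma^{LN}$. Hence $L_b=b\bar L$. If $b$ is multiplied by $c(\phi)$, the last line of (\ref{Lb}) supplies the term $-c_{,I}j^I$.

\section{Derivatives of $\sqrt{|\det\gamma|}$}
\label{app:jets}

We use two standard facts about symmetric matrices \cite{FK}. First, under $GL(\N)$ the homogeneous polynomials of degree $r$ in $\partial^{IJ}$ split into inequivalent irreducible modules. There is one for each partition $\kappa$ of $r$ with at most $\N$ parts. It is generated by $\Delta_\kappa=\prod_i\Delta_i^{\kappa_i-\kappa_{i+1}}$, where $\Delta_i$ is the $i$-th leading principal minor. Second, Cayley's identity holds in the form
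\be
\Delta_\kappa(\partial)\,|\det\gamma|^{\tau}=\Big[\prod_i\prod_{j=1}^{\kappa_i}\Big(\tau+\frac{i-1}2-(j-1)\Big)\Big]\,\Delta_\kappa(\gamma^{-1})\,|\det\gamma|^{\tau}.
\ee
This identity is algebraic, so it is valid in any signature.

Consider a constant-coefficient operator of order at most four that annihilates $\sqrt{|\det\gamma|}$ on an open set. By homogeneity, each of its homogeneous parts does so too. In each degree these operators form a submodule, hence a sum of the modules above. For $\tau=\frac12$ the factors in Cayley's identity are $\frac i2-j+1$. Among partitions of size at most four, their product vanishes only for $\kappa=(2,2)$, and this module is spanned by the operators $\Delta^2_{\alpha\beta}$.

By duality, the derivatives of $\sqrt{|\det(\gamma+\sigma)|}$ up to order four at a given $\gamma$ span, as $\sigma$ varies, exactly the values with $\Delta^2_{\alpha\beta}b=0$. Taking $c=1$ and $c=\phi^I-\phi^I_0$ in (\ref{seed}) matches the derivatives of $b$ and of $b_{,I}$ independently at $\phi_0$. This is the statement used in Section \ref{sec:suff}.

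\section{Regularity}
\label{app:reg}

For General Relativity, let $\mathbf Z=z\oplus2\psi\,\mathbf 1_m$, with traces taken using $\gamma$. Then
\be
G(Z,Z)=\tfrac14b\,\big[(\tr\mathbf Z)^2-\tr\mathbf Z^2\big],\qquad u(p,\xi)=(0,p\circ\xi),
\ee
so (R1) and (R2) hold. On $W_p$ we have $\tr\mathbf Z=2\psi$ and $z_{IJ}p^J=2\psi\,p_I$. For non-null $p$, let $z_\perp$ be the part of $z$ orthogonal to $p$. Then $G=-\frac14b\,(\tr z_\perp^2+4m\psi^2)$ on $W_p$. This is definite if $\gamma$ is positive, or if $\gamma$ is Lorentzian and $p$ is timelike, which proves (R3). The $\N+1$ equations defining $W_p$ are independent, so all three conditions survive small changes of the coefficients.

Similarly, $M_p$ is $\frac14b\,\gamma^{IJ}p_Ip_J$ times the form $(\tr\mathbf Z)^2-\tr\mathbf Z^2$, evaluated on $\mathbf Z=z_\perp\oplus2\psi\,\mathbf 1_n$. For non-null $p$, its kernel is therefore $\{(0,p\circ\xi)\}$.

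Now take any DHOST theory obeying (R1). Equations (\ref{gram}) use only (R1) and (P), and by definition $G(\partial_\psi,u_\xi)=m\cA(p,\xi)$.

For $\N=1$, the Gram determinant of $\partial_\psi$ and $u_p$ is $-m^2\cA(p,p)^2\neq0$. These two vectors form a basis and $W_p=0$, so (R2) and (R3) hold.

For $\N=2$ and $\cF\neq0$, the Gram determinant of $\partial_\psi,u_p,u_\xi$ is $-m^2\cA(p,p)^2\cF(p\wedge\xi,p\wedge\xi)$, which is generically nonzero. Their orthogonal complement $W_p$ is then a non-null line, which proves (R3). The symmetry of $u^{IJ}$ was derived from (R1) and (R3) alone, so we may use it. For $n=2$, the form $G$ evaluated on $\psi\,\partial_\psi+\frac12z_{IJ}u^{IJ}$ is
\be
\psi\,\cA^{IJ}z_{IJ}-\cF(\theta_1\wedge\theta_2,\theta_1\wedge\theta_2)\det z .
\ee
This quadratic form in $(\psi,z)$ is nondegenerate when $\cF\neq0$ and $\det\cA\neq0$. That proves (R2), and hence the criterion (\ref{reg2}).

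\end{document}
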